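\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\leg{\operatorname{leg}}
\newcommand\arm{\operatorname{arm}}
\newcommand\wt{\operatorname{wt}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the \( e \)-expansion of hook Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integral form Macdonald polynomials, \( e \)-positivity, hook partitions}
\subjclass[2020]{Primary: 05E05; Secondary: 05A30, 33D52}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the formula of Haglund, Kim, Oh, and
Yoo that expands the integral form Macdonald polynomial \( J_\mu(x;q,t) \) of a
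hook \( \mu \) in elementary symmetric functions. We cut a vanishing sum into
two pieces. One piece is visibly triangular and the other visibly satisfies the
orthogonality condition, so both are multiples of \( J_\mu(x;q,t) \). Neither a
Pieri rule nor a separate argument for one-row partitions is needed. We also
recover their \( e \)-positivity theorem for hooks, and we derive their
two-column formula from a first-order recurrence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Macdonald polynomials \( P_\mu(x;q,t) \) are the symmetric functions
determined by two conditions, triangularity and orthogonality
\cite[Ch.~VI]{Macdonald}. Their integral forms \( J_\mu(x;q,t) \) are scalar
multiples of them with coefficients in \( \ZZ[q,t] \).

Expansions of Macdonald polynomials in the elementary symmetric functions
\( e_\lambda \), and the dual expansions in products of one-row Macdonald
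polynomials, have been studied since the early 1990s. Kerov \cite{Kerov1992}
found a determinant for hooks, and Jing and J\'ozefiak \cite{JJ1992} treated
two-row partitions, which are dual to two-column partitions. Lassalle and
Schlosser \cite{LS2006} solved the general problem by inverting the Pieri rule;
see also Lassalle \cite{Lassalle2004}. In \cite[Section~10]{LS2006} they
developed Kerov's determinant as a sum over compositions.

Recently, guided by an analogy with chromatic symmetric functions, Haglund,
Kim, Oh, and Yoo \cite{HKOY2026} discovered a positivity phenomenon in these
expansions.

\begin{conj}[{\cite[Conjecture~1.1]{HKOY2026}}]\label{conj:epositivity}
  If \( \mu \) is a partition and \( k\ge1 \) is an integer, then all
  \( e \)-coefficients of
  \begin{equation}\label{eq:normalized}
    q^{k\sum_{i} i\mu_i}\,\frac{J_\mu(x;q,q^{-k})}{(q-1)^{|\mu|}}
  \end{equation}
  lie in \( \ZZ_{\ge0}[q] \).
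\end{conj}

Their main theorem writes the \( e \)-coefficients of \( J_\mu(x;q,t) \), for a
hook \( \mu=(r,1^s) \), as sums of weights of compositions. Its proof has two
stages. The one-row case is settled first, either by the Haglund--Haiman--Loehr
formula \cite{HHL2005} or by a generating function. The general case then
follows by checking that the weighted sums obey the identity
\begin{equation}\label{eq:Pieri}
  (1-q^rt^s)J_{(r)}J_{(1^s)}
  =(1-t^s)J_{(r+1,1^{s-1})}+(1-q^r)J_{(r,1^s)}\qquad(r,s\ge1),
\end{equation}
which is quoted from \cite[p.~363]{Macdonald}. This is an instance of
Macdonald's Pieri rule with its explicit coefficients. The hook formulas of
Kerov and of Lassalle and Schlosser were derived from the same instance.

In this paper, we prove the hook formula (Theorem~\ref{thm:main}) for all hooks
at once, directly from the two conditions that define \( P_\mu \). Let
\( \{g_\lambda\} \) be the basis dual to the monomial basis, and let
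\( n=r+s \). We cut the elementary relation
\[
  \sum_{j=0}^{n}(-1)^j(1-q^jt^{n-j})\,g_je_{n-j}=0
\]
between \( j=r-1 \) and \( j=r \). Each term before the cut has a factor
\( e_a \) with \( a>s \), which gives triangularity. Each term after the cut has
a factor \( g_j \) with \( j\ge r \), which gives orthogonality. So both pieces
are multiples of \( J_{(r,1^s)} \) (Lemma~\ref{lem:cut}), and the weights of
the compositions can be read off from the first piece.

The same lemma gives Conjecture~\ref{conj:epositivity} for hooks
(Corollary~\ref{cor:hook}). We also reprove the other case of the conjecture
established in \cite{HKOY2026}, that of two columns
(Theorem~\ref{thm:two-column} and Corollary~\ref{cor:two-column}). There a
first-order recurrence takes the place of the Pieri rule and the
\( {}_6\phi_5 \) summation used in \cite{HKOY2026}. We claim no new formulas
and no new cases of the conjecture; our contribution is the proofs.

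Section~\ref{sec:preliminaries} fixes notation and states the facts needed for
hooks. Section~\ref{sec:hook} contains the proof of the main theorem and of its
corollary. Two-column partitions are the subject of
Section~\ref{sec:two-column}, and Section~\ref{sec:final} relates our arguments
to earlier ones.

\subsection*{Declaration on Generative AI}
This paper, including its proofs, was written by the AI model Claude.

\section{Preliminaries}
\label{sec:preliminaries}

This section collects standard material from \cite{Macdonald}.

\subsection{Basic definitions}

We write \( \lambda\vdash n \) for a partition and \( \alpha\vDash n \) for a
composition of \( n \). The notation \( \alpha\sim\lambda \) means that sorting
the parts of \( \alpha \) gives \( \lambda \). The number of parts of
\( \lambda \) is \( \ell(\lambda) \), its conjugate is \( \lambda' \), and
\( \le \) is the dominance order. The \emph{arm} and the \emph{leg} of the cell
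\( c=(i,j) \) of \( \lambda \) are \( \arm(c)=\lambda_i-j \) and
\( \leg(c)=\lambda'_j-i \). As usual,
\[
  (a;q)_m=\prod_{i=0}^{m-1}(1-aq^i),\qquad
  [m]_q=\frac{q^m-1}{q-1},\qquad [m]_q!=[1]_q\cdots[m]_q .
\]

Two properties of a hook \( \mu=(r,1^s)\vdash n \) will be used. For
\( \lambda\vdash n \),
\begin{equation}\label{eq:dominance}
  \ell(\lambda)>s\ \Longrightarrow\ \lambda\le\mu,
  \qquad\qquad
  \lambda<\mu\ \Longrightarrow\ \lambda_1<r.
\end{equation}
Indeed, if \( \ell(\lambda)>s \) and \( i\le s+1 \), then at least
\( s+1-i \) parts follow \( \lambda_i \), so
\( \lambda_1+\cdots+\lambda_i\le r+i-1 \). If \( \lambda_1\ge r \), then
\( \lambda_1+\cdots+\lambda_i\ge\min(n,r+i-1) \) for all \( i \), so
\( \lambda\ge\mu \).

\subsection{Symmetric functions}

We work with symmetric functions in \( x=(x_1,x_2,\dots) \) over
\( \mathbb{Q}(q,t) \). The monomial, elementary, and power sum bases are
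\( \{m_\lambda\} \), \( \{e_\lambda\} \), and \( \{p_\lambda\} \), and
\( e_\alpha=e_{\alpha_1}e_{\alpha_2}\cdots \) for a composition \( \alpha \).
Macdonald's scalar product is given by
\[
  \langle p_\lambda,p_\nu\rangle
  =\delta_{\lambda\nu}\,z_\lambda
  \prod_{i=1}^{\ell(\lambda)}\frac{1-q^{\lambda_i}}{1-t^{\lambda_i}},
\]
where \( z_\lambda \) is the order of the centralizer of a permutation of cycle
type \( \lambda \). Let
\[
  E(u)=\sum_{j\ge0}e_ju^j=\prod_{i\ge1}(1+x_iu),
  \qquad
  G(u)=\sum_{j\ge0}g_ju^j=\prod_{i\ge1}\frac{(tx_iu;q)_\infty}{(x_iu;q)_\infty},
\]
and \( g_\lambda=g_{\lambda_1}g_{\lambda_2}\cdots \). We need two facts about
these functions \cite[Ch.~VI, \S2]{Macdonald}:
\begin{gather}
  \label{eq:g-coefficient}
  \text{the coefficient of \( x_1^j \) in \( g_j \) is }(t;q)_j/(q;q)_j,\\
  \label{eq:duality}
  \text{\( \{g_\lambda\} \) is a basis, and }
  \langle g_\lambda,m_\nu\rangle=\delta_{\lambda\nu}.
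\end{gather}
The first is the \( q \)-binomial theorem. The second holds because
\( \log G(u)=\sum_{k\ge1}\frac{1-t^k}{1-q^k}\frac{p_ku^k}{k} \), so that
\[
  \sum_\lambda g_\lambda(x)m_\lambda(y)=\prod_{j\ge1}G(y_j)
  =\sum_\lambda\frac{p_\lambda(x)p_\lambda(y)}{\langle p_\lambda,p_\lambda\rangle}.
\]

\subsection{Macdonald polynomials}

The \emph{Macdonald polynomials} \( P_\mu=P_\mu(x;q,t) \) form the unique
orthogonal basis such that \( P_\mu-m_\mu \) is a linear combination of the
\( m_\lambda \) with \( \lambda<\mu \) \cite[Ch.~VI, (4.7)]{Macdonald}. Their
\emph{integral forms} are
\[
  J_\mu=J_\mu(x;q,t)=c_\mu P_\mu,\qquad
  c_\mu=\prod_{c\in\mu}\bigl(1-q^{\arm(c)}t^{\leg(c)+1}\bigr).
\]

We use the definition in the following form. Suppose that
\begin{enumerate}
\item[(T)] \( f \) is a linear combination of the \( m_\lambda \) with
  \( \lambda\le\mu \), and
\item[(O)] \( \langle f,m_\lambda\rangle=0 \) for all \( \lambda<\mu \).
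\end{enumerate}
Then \( f=bP_\mu \), where \( b \) is the coefficient of \( m_\mu \) in
\( f \). Indeed, by (T) we can write
\( f=bP_\mu+\sum_{\lambda<\mu}b_\lambda P_\lambda \). For \( \lambda<\mu \),
condition (O) gives
\( b_\lambda\langle P_\lambda,P_\lambda\rangle=\langle f,P_\lambda\rangle=0 \),
and \( \langle P_\lambda,P_\lambda\rangle\ne0 \) since the scalar product is
nondegenerate.

\section{Hook case}
\label{sec:hook}

In this section, we prove the hook formula and deduce
Conjecture~\ref{conj:epositivity} for hooks. Throughout, \( r\ge1 \) and
\( s\ge0 \) are integers and \( n=r+s \).

\subsection{Main formula}

We begin with the weights introduced in \cite{HKOY2026}.

\begin{defn}
  Let \( \alpha\vDash n \). Divide \( 1,2,\dots,n \) into consecutive blocks of
  sizes \( \alpha_1,\alpha_2,\dots \), and put
  \[
    \wt(i,\alpha)=
    \begin{cases}
      1-q^{i-1}t^{a} & \text{if \( i \) is the first element of a block of size \( a \),}\\
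      q^{i-1}-1 & \text{if \( i \) is not the first element of its block.}
    \end{cases}
  \]
  Set \( \wt_{(r,1^s)}(\alpha)=(t;t)_s\prod_{i=1}^r\wt(i,\alpha) \) if the last
  part of \( \alpha \) exceeds \( s \), and \( \wt_{(r,1^s)}(\alpha)=0 \) if it
  does not.
\end{defn}

\begin{thm}[{\cite[Theorem~4.2]{HKOY2026}}]\label{thm:main}
  For every hook \( (r,1^s)\vdash n \),
  \[
    J_{(r,1^s)}(x;q,t)
    =\sum_{\lambda\vdash n}
    \left(\sum_{\alpha\sim\lambda}\wt_{(r,1^s)}(\alpha)\right)e_\lambda .
  \]
\end{thm}

\begin{exam}
  For the hook \( (2,1) \), the compositions with nonzero weight are \( (3) \)
  and \( (1,2) \), and
  \[
    J_{(2,1)}=(1-t)\bigl((1-t^3)(q-1)\,e_3+(1-t)(1-qt^2)\,e_1e_2\bigr).
  \]
\end{exam}

\subsection{Proof of Theorem~\ref{thm:main}}

For \( 0\le j\le n \), let
\[
  T_j=(-1)^j(1-q^jt^{n-j})\,g_je_{n-j}.
\]
The product formulas for \( E \) and \( G \) show that
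\( E(-u)G(u)=E(-tu)G(qu) \). The coefficient of \( u^n \) in this equation is
\begin{equation}\label{eq:vanishing}
  T_0+T_1+\cdots+T_n=0.
\end{equation}
The partial sums of \eqref{eq:vanishing} are, up to scalars, the hook Macdonald
polynomials.

\begin{lem}\label{lem:cut}
  For every hook \( (r,1^s)\vdash n \),
  \[
    J_{(r,1^s)}=(-1)^{r-1}(q;q)_{r-1}(t;t)_s\,(T_0+\cdots+T_{r-1}).
  \]
\end{lem}

\begin{proof}
  Let \( \mu=(r,1^s) \) and
  \[
    f=T_0+\cdots+T_{r-1}=-(T_r+\cdots+T_n).
  \]
  Every monomial of \( T_j \) involves at least \( n-j \) variables, because of
  the factor \( e_{n-j} \). By the first expression, \( f \) therefore contains
  only those \( m_\lambda \) with \( \ell(\lambda)>s \). By
  \eqref{eq:dominance}, this gives (T).

  Expanding \( e_{n-j} \) in the basis \( \{g_\nu\} \) shows that \( T_j \)
  contains only those \( g_\nu \) with \( \nu_1\ge j \). By the second
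  expression and \eqref{eq:duality}, \( f \) is therefore orthogonal to every
  \( m_\lambda \) with \( \lambda_1<r \). By \eqref{eq:dominance}, this gives (O).

  Hence \( f=bP_\mu \), where \( b \) is the coefficient of
  \( x_1^rx_2\cdots x_{s+1} \) in \( f \). This monomial involves only
  \( s+1 \) variables. In the first expression it thus comes from
  \( T_{r-1} \) alone, and only as the product of \( x_1^{r-1} \) from
  \( g_{r-1} \) and \( x_1\cdots x_{s+1} \) from \( e_{s+1} \). By
  \eqref{eq:g-coefficient},
  \[
    b=(-1)^{r-1}(1-q^{r-1}t^{s+1})\frac{(t;q)_{r-1}}{(q;q)_{r-1}}.
  \]
  Since \( c_\mu=(1-q^{r-1}t^{s+1})(t;q)_{r-1}(t;t)_s \), the lemma follows from
  \( J_\mu=(c_\mu/b)f \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For \( s=0 \), the sum in Lemma~\ref{lem:cut} equals \( -T_n \), so
  \( J_{(n)}=(q;q)_ng_n \). This holds for every \( n\ge1 \), and also for
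  \( n=0 \) with \( J_{(0)}=1 \). We may therefore rewrite the lemma as
  \begin{equation}\label{eq:last-block}
    J_{(r,1^s)}=(t;t)_s\sum_{j=0}^{r-1}J_{(j)}\cdot
    (1-q^jt^{n-j})(q^{j+1}-1)\cdots(q^{r-1}-1)\,e_{n-j}.
  \end{equation}
  By induction on \( n \), we have
  \( J_{(j)}=\sum_{\beta\vDash j}e_\beta\prod_{i=1}^j\wt(i,\beta) \) for
  \( 0\le j<n \). As \( j \) runs from \( 0 \) to \( r-1 \) and \( \beta \) over
  the compositions of \( j \), the composition \( \alpha=(\beta,n-j) \) runs
  over the compositions of \( n \) whose last part exceeds \( s \). Here
  \( \wt(i,\alpha)=\wt(i,\beta) \) for \( i\le j \), and the scalar factors
  following \( J_{(j)} \) in \eqref{eq:last-block} are
  \( \wt(j+1,\alpha),\dots,\wt(r,\alpha) \). Thus \eqref{eq:last-block} equals
  \( \sum_{\alpha\vDash n}\wt_{(r,1^s)}(\alpha)e_\alpha \).
\end{proof}

\subsection{Positivity for hooks}

Lemma~\ref{lem:cut} also leads straight to the positive formula of
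\cite{HKOY2026}. The cancellation at the end of the proof below is theirs. What
we save is the passage through compositions and the recursive proof of a
one-row formula.

\begin{cor}[{\cite[Corollary~4.6]{HKOY2026}}]\label{cor:hook}
  For \( \mu=(r,1^s) \) and \( k\ge1 \), the function \eqref{eq:normalized}
  equals
  \[
    [r-1]_q!\prod_{j=1}^s[kj]_q
    \sum_{\substack{d_0+\cdots+d_k=n\\ d_k\le s<d_0}}
    [k(d_0-d_k)]_q\,q^{\sum_i id_i}\,e_{d_0}\cdots e_{d_k},
  \]
  where the \( d_i \) are nonnegative integers. Hence
  Conjecture~\ref{conj:epositivity} is true for hooks.
\end{cor}

\begin{proof}
  Put \( t=q^{-k} \). The product for \( G \) telescopes to
  \( G(-q^ku)=E(u)E(qu)\cdots E(q^{k-1}u) \), and so
  \[
    q^{kn}T_j=\bigl(q^{k(n-j)}-q^j\bigr)\,e_{n-j}
    \sum_{b_0+\cdots+b_{k-1}=j}q^{\sum_i ib_i}\,e_{b_0}\cdots e_{b_{k-1}}.
  \]
  For a sequence \( d=(d_0,\dots,d_k) \) of nonnegative integers with sum
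  \( n \), let \( w(d)=q^{\sum_i id_i}e_{d_0}\cdots e_{d_k} \). Placing
  \( n-j \) after or before \( (b_0,\dots,b_{k-1}) \) turns the last display into
  \[
    q^{kn}T_j=\sum_{d_k=n-j}w(d)-\sum_{d_0=n-j}w(d).
  \]
  Now sum over \( j<r \), that is, over \( n-j>s \). The sequences with both
  \( d_0>s \) and \( d_k>s \) cancel, leaving
  \[
    q^{kn}(T_0+\cdots+T_{r-1})
    =\sum_{d_0\le s<d_k}w(d)-\sum_{d_k\le s<d_0}w(d)
    =\sum_{d_k\le s<d_0}\bigl(q^{k(d_0-d_k)}-1\bigr)w(d),
  \]
  where we exchanged \( d_0 \) and \( d_k \) in the first sum. The formula
  follows from Lemma~\ref{lem:cut}, since
  \( \sum_i i\mu_i=n+\binom{s+1}{2} \) and
  \[
    q^{k\binom{s+1}{2}}(-1)^{r-1}(q;q)_{r-1}(t;t)_s
    =(q-1)^{n-1}[r-1]_q!\prod_{j=1}^s[kj]_q. \qedhere
  \]
\end{proof}

\section{Two-column case}
\label{sec:two-column}

In this section, which is independent of Section~\ref{sec:hook}, we derive the
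\( e \)-coefficients for partitions with at most two columns.

\begin{thm}[{\cite[Theorem~5.1]{HKOY2026}}]\label{thm:two-column}
  For \( \mu=(2^\ell,1^{n-2\ell}) \), we have
  \( J_\mu(x;q,t)=\sum_{p=0}^{\ell}a_p\,e_{n-p}e_p \), where
  \[
    a_\ell=c_\mu=(t;t)_{n-2\ell}(t;t)_\ell\prod_{i=n-2\ell+1}^{n-\ell}(1-qt^i)
  \]
  and, for \( 0\le p<\ell \),
  \[
    a_p=(1-t^{n-2p})(t;t)_{n-\ell-p-1}\prod_{i=0}^{\ell-p-1}(q-t^i)
    \prod_{i=\ell-p+1}^{\ell}(1-t^i)\prod_{i=n-\ell-p+1}^{n-\ell}(1-qt^i).
  \]
\end{thm}

The proof uses two further standard facts. For \( 0\le p\le n/2 \), let
\[
  M_p=m_{(n-p,p)}(y_1,y_2),\qquad R_p=P_{(n-p,p)}(y_1,y_2;t,q).
\]
Each family is a basis of the space \( V \) of homogeneous symmetric
polynomials of degree \( n \) in \( y_1,y_2 \). The first fact is the dual
Cauchy identity \cite[Ch.~VI, (5.4)]{Macdonald}, which expands
\( E(y_1)E(y_2) \). In degree \( n \) it reads
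\begin{equation}\label{eq:dual-Cauchy}
  \sum_{p}e_{n-p}(x)e_p(x)\,M_p=\sum_{p}P_{(2^p,1^{n-2p})}(x;q,t)\,R_p.
\end{equation}
The second is the eigenvalue equation \( DR_p=(qt^{n-p}+t^p)R_p \) for
Macdonald's operator \cite[Ch.~VI, \S\S3--4]{Macdonald}
\[
  (Dh)(y_1,y_2)=\frac{(qy_1-y_2)\,h(ty_1,y_2)-(qy_2-y_1)\,h(y_1,ty_2)}{y_1-y_2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:two-column}]
  Let \( \varphi \) be the linear functional on \( V \) with
  \( \varphi(R_\ell)=c_\mu \) and \( \varphi(R_p)=0 \) for \( p\ne\ell \).
  Applying \( \varphi \) to \eqref{eq:dual-Cauchy} shows that the coefficient of
  \( e_{n-p}e_p \) in \( J_\mu \) is \( \varphi(M_p) \). By triangularity, it
  is \( c_\mu \) for \( p=\ell \) and \( 0 \) for \( p>\ell \).

  For the remaining coefficients, consider the tails
  \[
    N_p=\sum_{p\le j\le n/2}M_j
    =\frac{y_1^{n-p+1}y_2^p-y_1^py_2^{n-p+1}}{y_1-y_2},
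    \qquad S_p=\varphi(N_p).
  \]
  Let \( p<\ell \). Substituting \( M_p=y_1^{n-p}y_2^p+y_1^py_2^{n-p} \) into
  the definition of \( D \) gives
  \[
    DM_p=(qt^{n-p}+t^p)N_p-(t^{n-p}+qt^p)N_{p+1}.
  \]
  On the other hand, \( \varphi\circ D=(qt^{n-\ell}+t^\ell)\varphi \), so
  \( \varphi(DM_p)=(qt^{n-\ell}+t^\ell)(S_p-S_{p+1}) \). Equating the two values
  of \( \varphi(DM_p) \) and factoring, we get
  \begin{equation}\label{eq:first-order}
    (1-t^{\ell-p})(1-qt^{n-\ell-p})\,S_p=(q-t^{\ell-p})(1-t^{n-\ell-p})\,S_{p+1}.
  \end{equation}
  Starting from \( S_\ell=c_\mu \), this yields, for \( 0\le p\le\ell \),
  \[
    S_p=(t;t)_{n-\ell-p}\prod_{i=1}^{\ell-p}(q-t^i)
    \prod_{i=\ell-p+1}^{\ell}(1-t^i)\prod_{i=n-\ell-p+1}^{n-\ell}(1-qt^i).
  \]
  For \( p<\ell \), another use of \eqref{eq:first-order} gives
  \[
    \varphi(M_p)=S_p-S_{p+1}
    =\frac{(q-1)(1-t^{n-2p})}{(1-t^{\ell-p})(1-qt^{n-\ell-p})}\,S_{p+1}=a_p.
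    \qedhere
  \]
\end{proof}

Positivity now follows factor by factor, as in \cite{HKOY2026}.

\begin{cor}[{\cite[Corollary~5.3]{HKOY2026}}]\label{cor:two-column}
  Conjecture~\ref{conj:epositivity} is true whenever \( \mu_1\le2 \).
\end{cor}

\begin{proof}
  Each \( a_p \) is a product of \( n \) factors of the forms \( 1-t^i \)
  \( (i\ge1) \), \( 1-qt^i \) \( (i\ge1) \), and \( q-t^i \) \( (i\ge0) \). The
  exponents \( i \) are \( 1,\dots,n-\ell \) and \( 1,\dots,\ell \), except that
  for \( p<\ell \) the pair \( n-\ell-p,\ \ell-p \) is replaced by
  \( n-2p,\ 0 \). Their sum is therefore always
  \( \binom{n-\ell+1}{2}+\binom{\ell+1}{2}=\sum_j j\mu_j \). So passing to
  \eqref{eq:normalized} amounts to setting \( t=q^{-k} \) and multiplying each
  factor by \( q^{ki}/(q-1) \). The three kinds of factors become
  \( [ki]_q \), \( q[ki-1]_q \), and \( [ki+1]_q \), all of which lie in
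  \( \ZZ_{\ge0}[q] \).
\end{proof}

\section{Final remarks}
\label{sec:final}

In this section, we indicate which parts of our arguments have appeared before.

The relation \eqref{eq:vanishing} is well known. It is a \( (q,t) \)-analogue of
the Wronski relation \( \sum_j(-1)^jh_je_{n-j}=0 \), where \( h_j \) is the
complete homogeneous symmetric function, and it drives the recursive proof of
the one-row case in \cite[Section~3.2]{HKOY2026}. At \( q=t \),
Lemma~\ref{lem:cut} becomes the classical identity
\( s_{(r,1^s)}=\sum_{j<r}(-1)^{r-1-j}h_je_{n-j} \) for Schur functions.
Recognizing a Macdonald polynomial by two triangularity properties is also a
familiar method; it is how the formula of \cite{HHL2005} was proved. The point
of the present proof is that, for a hook, the two properties are displayed by
the two pieces of \eqref{eq:vanishing}.

Given the values \( J_{(r)}=(q;q)_rg_r \) and \( J_{(1^s)}=(t;t)_se_s \), the
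identity in Lemma~\ref{lem:cut} is equivalent to the Pieri identity
\eqref{eq:Pieri}. Indeed, for \( r,s\ge1 \), the lemma expresses the partial
sums ending at \( T_r \) and at \( T_{r-1} \) through
\( J_{(r+1,1^{s-1})} \) and \( J_{(r,1^s)} \). Their difference is \( T_r \),
and multiplying this equation by \( (-1)^r(q;q)_r(t;t)_s \) gives
\eqref{eq:Pieri}. Conversely, \eqref{eq:Pieri} telescopes to the lemma. Thus
the identity that the proofs in \cite{Kerov1992}, \cite[Section~10]{LS2006},
and \cite{HKOY2026} take as input is obtained here as a by-product.

Finally, Theorem~\ref{thm:two-column} is dual to the two-row formula of Jing
and J\'ozefiak \cite{JJ1992}. Shiraishi \cite[Section~5]{Shiraishi2005}
recovered that formula from a difference equation for raising operators, and
the recurrence \eqref{eq:first-order} corresponds to his under
\( q\leftrightarrow t \). In Section~\ref{sec:two-column} we reach it directly
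from the dual Cauchy identity.

\end{document}
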